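# A Sharp Carleman Condition for Signature Moments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carleman's condition says how fast the moments of a real random variable may grow and still determine its law. We find its exact counterpart for stochastic processes. Let $X$ be the signature of a random geometric rough path and put $\tau_n=1\vee\max_{k\le n}(k!\,\|\mathbb E X^k\|)^{1/k}$. We show that the expected signature determines the law of the first $m$ levels of $X$ whenever $\sum_n n^{m-1}\tau_n^{-m}=\infty$, and that no weaker growth condition on $\tau$ does. This gives the optimal conditions for unparameterized paths and, for every $p\ge1$, for parameterized $p$-rough paths. Both allow the expected signature to have radius of convergence zero. As an application, we remove the boundedness requirement from the theorem of Chevyrev and Oberhauser that the normalized signature kernel is universal and characteristic, and we determine how strongly the levels of the kernel may be damped.

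## 1 Introduction

Given a random element of some space, and a family of functions that serve as monomials on that space, one wants to know whether

- **(A)** linear combinations of the monomials approximate every function of the random element,
- **(B)** the expectations of the monomials determine its law.

**Example 1 (real-valued data).** Let $Y$ be a real random variable with $|\mathbb E Y^n|\le\tau_n^n$, where $\tau$ is nondecreasing. If $\sum_n1/\tau_n=\infty$, then polynomials in $Y$ are dense in $L^q(\sigma(Y))$ for all $q<\infty$, and the moments determine the law (Carleman, 1926; see de Jeu, 2003). If the series converges, two distinct laws obey the bound and have the same moments.

**Path-valued data.** The monomials of a path $x$ are the iterated integrals that form its signature $S(x)=(\int dx^{\otimes n})_{n\ge0}$. They determine $x$ up to tree-like equivalence (Boedihardjo et al., 2016). Fawcett (2003) answered (B) for compactly supported laws.

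Chevyrev and Oberhauser (2022) treat arbitrary laws by changing the features. They dilate $S(x)$ by a factor depending on $x$, so that the result is bounded and still injective. Their main theorem says that this normalized signature, and the kernel it defines, are universal and characteristic. Boundedness is what makes their Stone–Weierstrass argument work. We ask how far it can be relaxed.

**What is known without normalization.** Consider the radius of convergence of $\sum_n\|\mathbb E S^n\|z^n$.

- If it is infinite, (B) holds by Chevyrev and Lyons (2016), and (A) holds in $L^q$ by Chevyrev et al. (2026).
- It is positive but finite for Brownian motion stopped on a circle (Boedihardjo et al., 2021). Lyons (2014, Section 13) asked what happens when the radius is merely positive. Chevyrev and Lyons (2016) and Liu et al. (2026) obtained uniqueness within restricted classes. Zhao (2026, Corollary 19.2) proved that a positive radius always gives (B).

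To our knowledge, Zhao's is the best growth criterion available. In Example 1 it corresponds to $\tau_n=O(n)$, that is, to an exponential moment. The comparison with Carleman's condition is drawn by Chevyrev (2024).

Other results use hypotheses of a different kind. Cuchiero et al. (2023) and Ceylan and Prömel (2025) prove density for time-extended paths using exponential weights in a rough path norm. Zhao (2026) also gives an integral criterion for density in weighted spaces. Hager and Pelizzari (2026) recover the law of a time-extended continuous process on a fixed interval when its one-dimensional marginals are moment determinate.

### 1.1 Contribution

For a random signature $X=(X^n)_{n\ge0}$, normalized or not, put
$$\tau_n(X)=1\vee\max_{1\le k\le n}\big(k!\,\|\mathbb EX^k\|\big)^{1/k}.$$
A nondecreasing sequence $\tau_n\ge1$ satisfies the *Carleman condition of order $m$* if
$$\sum_{n\ge1}\frac{n^{m-1}}{\tau_n^{\,m}}=\infty. \tag{$C_m$}$$
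We say that $X$ satisfies $(C_m)$ if $\tau(X)$ does. For paths in $\mathbb R$, $(C_1)$ is the condition of Example 1. Write $m(p)=\max\{1,\lceil p\rceil-1\}$. We prove the following.

- **(a)** Condition $(C_m)$ gives (A) and (B) for the first $m$ levels of $X$ (Theorem 7).
- **(b)** For time-extended geometric $p$-rough paths, with a possibly random time horizon, the single condition $(C_{m(p)})$ gives (A) and (B) for the whole rough path (Theorem 10).
- **(c)** Both statements are optimal. Every sequence $\tau$ that violates the relevant condition bounds the expected signature of an indeterminate law on planar paths (Theorem 12). For (a), lattice paths suffice.
- **(d)** The signature kernel, with or without normalization, is universal and characteristic on its natural domain. This survives damping level $n$ of the features by $\rho_n^{-n}$, with $\rho$ nondecreasing, if $\liminf_n\log\rho_n/\log\log n=0$. Without normalization this condition is also necessary (Theorem 13).

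In dimension at least two, (a)–(c) give the following thresholds.

| Law to be determined | Exact growth condition | $\Vert\mathbb EX^n\Vert^{1/n}=O((\log n)^\alpha)$ suffices iff |
|---|---|---|
| first $m$ levels of the signature | $(C_m)$ | $\alpha\le1/m$ |
| parameterized geometric $p$-rough path | $(C_{m(p)})$ | $\alpha\le1/m(p)$ |
| unparameterized path | $(C_m)$ for all $m$ | $\alpha\le0$ |

In the last row, growth of order $(\log n)^{o(1)}$ is still allowed. So a positive radius is not needed, but the literal analogue of Carleman's theorem is false on path space.

**Method.** One cannot apply Carleman's theorem coordinate by coordinate. Already for Brownian motion, a coordinate of level three is a multiple of the cube of a Gaussian, whose law is indeterminate.

We instead approximate $e^{\mathrm i\ell(X)}$ directly, for $\ell$ of degree $m$. A development into an orthogonal group gives an almost bounded polynomial $g\approx z^m\ell(X)$, and $1+\mathrm ig-g^2$ has modulus at most one wherever $|g|\le1$. We multiply such factors, using at most one for each dyadic degree $n$. Degree $n$ permits $z$ of order $n/\tau_n$, so the total phase available is of order $\sum_j(2^j/\tau_{2^j})^m$. This sum diverges exactly when $(C_m)$ holds.

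### 1.2 Outline

Section 2 contains the product construction, in a form that does not refer to paths. Sections 3 and 4 apply it to unparameterized and parameterized paths. Section 5 constructs the indeterminate laws. Section 6 treats the signature kernel and its maximum mean discrepancy (MMD).

### 1.3 Notation

For $\mathbf t\in\prod_{n\ge0}(\mathbb R^d)^{\otimes n}$, we write $\mathbf t^n$ for level $n$, $\|\mathbf t^n\|$ for its Euclidean norm, and $\mathbf t[v]$ for the coordinate indexed by a word $v$ of length $|v|$. A *polynomial* is a finite complex linear combination of coordinates.

The set $G$ of *group-like* elements consists of those $\mathbf t$ with $\mathbf t^0=1$ for which $\mathbf t[u]\mathbf t[v]$ is the sum of $\mathbf t[w]$ over all shuffles $w$ of $u$ and $v$. Polynomials on $G$ therefore form an algebra. For $\mathbf t\in G$ one has (Reutenauer, 1993)
$$\mathbf t^{-1}[v_1\cdots v_n]=(-1)^n\,\mathbf t[v_n\cdots v_1].\tag{1}$$
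We call a $G$-valued random variable *integrable* if its coordinates are. They then have moments of all orders.

Let $G_+$ be the set of $\mathbf t\in G$ such that $\|\mathbf t^n\|\le R^n$ for all $n$ and some $R=R(\mathbf t)$. By factorial decay, $G_+$ contains the signature of every geometric rough path and all its dilations $(\delta^n\mathbf t^n)_{n\ge0}$. For standard facts on rough paths we refer to Friz and Victoir (2010, Chapters 8–9).

Grouping the terms of the series into dyadic blocks shows that, for any integer $A\ge1$ and any $c>0$,
$$(C_m)\iff\sum_{j\ge0}\min\Big\{1,\frac{c\,2^j}{\tau_{A2^j}}\Big\}^m=\infty.\tag{2}$$
In particular, $(C_{m+1})$ implies $(C_m)$.

## 2 Approximating Exponentials by Polynomials

Let $\mathcal A$ be an algebra of complex random variables that contains the constants and whose elements have moments of all orders. Let $\overline{\mathcal A}$ be the set of random variables that lie in the $L^q$-closure of $\mathcal A$ for every $q\in[1,\infty)$. By Hölder's inequality, $\overline{\mathcal A}$ is an algebra. It is closed under uniformly bounded almost sure limits.

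**Proposition 2.** *Let $m\ge1$, let $\ell$ be a real random variable, and let $0\le Z_1\le Z_2\le\cdots$ be random variables with moments of all orders. For $n\ge m$ and $0<z\le1$, let $g_{n,z}\in\overline{\mathcal A}$ be real. Suppose that:*

- *(H1) almost surely, $g_{n,z}^2\le1+\sum_{s=n+1}^{2n}(4zZ_n)^s/s!$ for all $n$ and $z$;*
- *(H2) almost surely, $\sup_{n\ge m}|z^{-m}g_{n,z}-\ell|\to0$ as $z\downarrow0$;*
- *(H3) for every integer $A\ge2$, $\ \sum_j\min\{1,\,2^j/\|Z_{2^j}\|_{L^{A2^j}}\}^m=\infty$.*

*Then $e^{\mathrm i\xi\ell}\in\overline{\mathcal A}$ for every $\xi\in\mathbb R$.*

*Proof.* Changing the signs of $\ell$ and $g_{n,z}$ if necessary, we may assume $\xi>0$. Fix an integer $q\ge1$. Below, $h$ and $j$ range over the integers with $2^h,2^j\ge m$. Put
$$y_j=\min\{1,\,2^j/\|Z_{2^j}\|_{L^{8q2^j}}\}\in(0,1].$$

*Step 1: choice of scales.* Call $j$ a *record* if $2^hy_h\le2^jy_j$ for all $h\le j$. For any $j$, an index $h\le j$ that maximizes $2^hy_h$ is a record, and $y_j\le2^{h-j}y_h$. Hence
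$$\sum_jy_j^m\le2\sum_{h\text{ record}}y_h^m,$$
so the sum over records diverges by (H3).

For $0<\theta\le1/(128e)$ put $z_j=\theta y_j$. Let $J$ be the shortest initial segment of the records with $\sum_{j\in J}z_j^m\ge\xi$. This sum is at most $\xi+\theta^m$. Define
$$g_j=g_{2^j,z_j},\qquad f_j=1+\mathrm ig_j-g_j^2,\qquad P_\theta=\prod_{j\in J}f_j\in\overline{\mathcal A}.$$

*Step 2: almost sure convergence.* Since $z_j\le\theta$, (H2) gives $g_j=z_j^m(\ell+o(1))$ as $\theta\to0$, uniformly in $j$. Thus $\sum_{j\in J}g_j\to\xi\ell$ and $\sum_{j\in J}g_j^2\to0$. As $\log(1+\mathrm ig-g^2)=\mathrm ig+O(g^2)$ near zero, $P_\theta\to e^{\mathrm i\xi\ell}$ almost surely.

*Step 3: a pointwise bound.* Put $W_j=4e\,z_jZ_{2^j}/2^j$. The identity $|f_j|^2=1-g_j^2+g_j^4$ gives $|f_j|\le1\vee g_j^2$. From (H1) and $s!\ge(s/e)^s$ we get
$$|f_j|\le1+\sum_{2^j<s\le2^{j+1}}W_j^s\le\big(2(1\vee W_j)\big)^{2^{j+1}}.\tag{3}$$
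If $W_j\le1/2$, the first inequality gives $|f_j|\le1+2^{-2^j}$. Any product of such factors has modulus at most $e$.

Suppose that $W_j>1/2$ for some $j\in J$, and take the largest such $j$. Since $j$ is a record and $Z_n$ is nondecreasing, $W_h\le4^{j-h}W_j$ for $h\le j$. Therefore $2(1\vee W_h)\le4^{j-h}\cdot4W_j$. Both $\sum_{h\le j}2^{h+1}$ and $\sum_{h\le j}(j-h)2^{h+1}$ are at most $4\cdot2^j$, so (3) yields
$$\prod_{h\in J,\ h\le j}|f_h|\le(16W_j)^{4\cdot2^j}.$$
In all cases, then,
$$|P_\theta|\le e\Big(1+\sum_{j\in J}(16W_j)^{4\cdot2^j}\Big).$$

*Step 4: conclusion.* The choice of $y_j$ gives $\|16W_j\|_{L^{8q2^j}}\le64e\theta\le1/2$. Hence $\|P_\theta\|_{L^{2q}}\le e(1+\sum_j2^{-4\cdot2^j})$, uniformly in $\theta$. Together with Step 2, this shows that $P_\theta\to e^{\mathrm i\xi\ell}$ in $L^q$. ∎

**Lemma 3.** *Let $\mathcal L$ be a family of real random variables such that $e^{\mathrm i\xi\ell}\in\overline{\mathcal A}$ for all $\ell\in\mathcal L$ and $\xi\in\mathbb R$. Then, for $1\le q<\infty$, the $L^q$-closure of $\mathcal A$ contains $L^q(\sigma(\mathcal L))$.*

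*Proof.* Since $\overline{\mathcal A}$ is an algebra, it contains $e^{\mathrm i\ell}$ for all $\ell$ in the real span of $\mathcal L$. Suppose that $F\in L^{q'}(\sigma(\mathcal L))$ annihilates these exponentials, where $q'$ is the conjugate exponent. By uniqueness of Fourier transforms, the measure $F\,d\mathbb P$ vanishes on every cylinder set of $\mathcal L$. So $F=0$, and the Hahn–Banach theorem gives the claim. ∎

## 3 Moments of Unparameterized Paths

We measure the size of the first $n$ levels of $\mathbf t\in G$ by
$$Z_n(\mathbf t)=\max_{1\le|v|\le n}\big(|v|!\,|\mathbf t[v]|\big)^{1/|v|}.$$

### 3.1 Almost Bounded Polynomials

Unitary developments were brought to the signature moment problem by Chevyrev and Lyons (2016). Tridiagonal antisymmetric matrices are used to isolate a coordinate by Li et al. (2024). We need a bound for the truncated development.

**Lemma 4.** *Let $w$ be a word of length $k\ge1$. For $n\ge k$ and $z>0$ there are real polynomials $g^w_{n,z}$ such that, for all $\mathbf t\in G$:*

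1. *$g^w_{n,z}(\mathbf t)^2\le1+\sum_{s=n+1}^{2n}(4zZ_n(\mathbf t))^s/s!$;*
2. *if $\|\mathbf t^j\|\le R^j$ for all $j$ and $4Rz\le1$, then $|z^{-k}g^w_{n,z}(\mathbf t)-\mathbf t[w]|\le2z(2R)^{k+1}$.*

*Proof.* Consider the path graph on $\{0,\dots,k\}$, with the edge $\{r-1,r\}$ labelled by the letter $w_r$. For each letter $a$, let $M_a$ be the matrix with entries $(M_a)_{r-1,r}=1$ and $(M_a)_{r,r-1}=-1$ whenever $w_r=a$, and zero entries otherwise. Put
$$U_j=\sum_{|v|=j}\mathbf t[v]\,M_{v_1}\cdots M_{v_j},$$
and let $u_j\in\mathbb R^{k+1}$ be row $0$ of $U_j$. Define $g^w_{n,z}(\mathbf t)$ to be entry $k$ of $\sum_{j=0}^nz^ju_j$.

Each walk of length $j$ from $0$ contributes one term $\pm\mathbf t[v]$ to one entry of $u_j$, where $v$ is the word spelled by its edges. There are at most $2^j$ such walks, so
$$|u_j|\le2^j\max_{|v|=j}|\mathbf t[v]|.\tag{4}$$
Entry $k$ of $u_j$ vanishes for $j<k$ and equals $\mathbf t[w]$ for $j=k$. Summing a geometric series gives statement 2.

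The $M_a$ are antisymmetric. By (1), $U_j^\top$ is therefore obtained from $\mathbf t^{-1}$ in the same way as $U_j$ is obtained from $\mathbf t$. Hence $\sum_{h+j=s}U_hU_j^\top=0$ for $s\ge1$, and so $\sum_{h+j=s}\langle u_h,u_j\rangle=0$. It follows that
$$\Big|\sum_{j=0}^nz^ju_j\Big|^2=1+\sum_{s=n+1}^{2n}z^s\sum_{\substack{h+j=s\\h,j\le n}}\langle u_h,u_j\rangle.$$
By (4), $|u_j|\le(2Z_n(\mathbf t))^j/j!$ for $j\le n$. The binomial theorem now gives statement 1. ∎

The next lemma bounds $Z_n$ in terms of signature moments. We state it for two measures because Section 4 needs this.

**Lemma 5.** *Let $\lambda'\le\lambda$ be finite positive measures on $G$, with $\lambda'(G)\le1$ and all coordinates $\lambda$-integrable. Let $n\le N$ be positive integers, and suppose that $s!\,\|\int\mathbf t^s\,d\lambda\|\le B^s$ for $N\le s<3N$. Then*
$$\int Z_n^N\,d\lambda'\le\big((d+1)B\big)^N.$$

*Proof.* Let $v$ be a word of length $k$, where $1\le k\le n$. Let $r$ be the least even integer with $rk\ge N$, so that $rk<3N$. By the shuffle identity, $\mathbf t[v]^r$ is a sum of $(rk)!/(k!)^r$ coordinates of level $rk$. Since $r$ is even,
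$$\int(k!\,\mathbf t[v])^r\,d\lambda'\le\int(k!\,\mathbf t[v])^r\,d\lambda\le B^{rk}.$$
Hölder's inequality gives $\int(k!\,|\mathbf t[v]|)^{N/k}\,d\lambda'\le B^N$. Now sum over the at most $(d+1)^N$ words $v$. ∎

### 3.2 The Carleman Theorem

We pass from density to uniqueness by the resolvent argument of the classical moment problem (see Akhiezer, 1965).

**Lemma 6.** *Let $X,Y_1,Y_2,\dots$ be integrable $G$-valued random variables with $\mathbb EY_k^n\to\mathbb EX^n$ for every $n$. Let $\ell$ be a real polynomial. Suppose that every bounded measurable function of $\ell(X)$ is an $L^4$-limit of polynomials in $X$. Then $\ell(Y_k)\to\ell(X)$ in law.*

*Proof.* Fix $\zeta\in\mathbb C\setminus\mathbb R$ and $\varepsilon>0$. Approximating $(\ell(X)-\zeta)^{-1}$ in $L^4$, we find a polynomial $Q$ such that $D=|1-(\ell-\zeta)Q|^2$ satisfies $\mathbb ED(X)<\varepsilon^2$. On $G$, the function $D$ is a polynomial, and
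$$|(\ell-\zeta)^{-1}-Q|\le D^{1/2}/|\operatorname{Im}\zeta|.$$
Since $\mathbb ED(Y_k)\to\mathbb ED(X)$ and $\mathbb EQ(Y_k)\to\mathbb EQ(X)$, we obtain
$$\limsup_k\big|\mathbb E(\ell(Y_k)-\zeta)^{-1}-\mathbb E(\ell(X)-\zeta)^{-1}\big|\le2\varepsilon/|\operatorname{Im}\zeta|.$$
So the Stieltjes transforms converge to that of $\ell(X)$, which implies convergence in law. ∎

**Theorem 7.** *Let $X$ be an integrable $G_+$-valued random variable that satisfies $(C_m)$.*

1. *For $1\le q<\infty$, every function of $(X^1,\dots,X^m)$ in $L^q$ is an $L^q$-limit of polynomials in $X$.*
2. *If $Y_k$ are integrable $G$-valued random variables with $\mathbb EY_k^n\to\mathbb EX^n$ for every $n$, then $(Y_k^1,\dots,Y_k^m)\to(X^1,\dots,X^m)$ in law.*

*In particular, if $Y$ is $G$-valued and integrable with $\mathbb EY=\mathbb EX$, then the first $m$ levels of $Y$ and of $X$ have the same joint law.*

*Proof.* Let $\mathcal A$ be the algebra of polynomials in $X$, and let $w$ be a word with $1\le|w|\le m$. We apply Proposition 2 with $|w|$ in place of $m$, and with
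$$\ell=X[w],\qquad Z_n=Z_n(X),\qquad g_{n,z}=g^w_{n,z}(X).$$
Lemma 4 gives (H1) and, because $X\in G_+$, also (H2). Lemma 5, with $\lambda=\lambda'$ the law of $X$, gives
$$\|Z_n\|_{L^{An}}\le(d+1)\,\tau_{3An}(X).$$
So (H3) follows from $(C_{|w|})$ and (2). Thus $e^{\mathrm i\xi X[w]}\in\overline{\mathcal A}$ for all $\xi$, and Lemma 3 proves statement 1. Statement 2 follows from Lemma 6 and the Cramér–Wold theorem. For the last assertion take $Y_k=Y$. ∎

For a nondecreasing sequence $\rho_n\ge1$ we have
$$\sum_n\frac1{n\rho_n^m}=\infty\ \text{ for all }m\ge1\quad\iff\quad\liminf_{n\to\infty}\frac{\log\rho_n}{\log\log n}=0.\tag{5}$$
Indeed, if eventually $\rho_n\ge(\log n)^\varepsilon$, then the series converges for $m>1/\varepsilon$. Conversely, if the series converges for some $m$, then its sum bounds $\rho_N^{-m}\log N$ for all $N$, so the limit inferior is at least $1/m$.

**Corollary 8.** *Let $X$ be an integrable $G_+$-valued random variable that satisfies $(C_m)$ for all $m$. Then polynomials in $X$ are dense in $L^q(\sigma(X))$ for $1\le q<\infty$, and $\mathbb EX$ determines the law of $X$ among all laws on $G$. The hypothesis holds if $\|\mathbb EX^n\|\le K\rho_n^n$ for some $K\ge1$ and some nondecreasing $\rho_n\ge1$ that satisfies (5).*

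*Proof.* Apply Theorem 7 for every $m$, and then Lemma 3. For the last claim, note that $\tau_n(X)\le Kn\rho_n$. ∎

**Example 9.** Let $X$ be the Stratonovich signature of Brownian motion in $\mathbb R^d$, run until the independent time $T=\eta\log\log(e^e+\eta)$, where $\eta$ is standard exponential. By the formula of Fawcett (2003), the odd levels of $\mathbb EX$ vanish and
$$\|\mathbb EX^{2k}\|=(\sqrt d/2)^k\,\mathbb ET^k/k!.$$
Since $T$ has no exponential moment, the radius of convergence is zero. However, $\|T\|_{L^k}=O(k\log\log k)$, so Corollary 8 applies.

## 4 Moments of Parameterized Paths

Let $\mathcal C^p$ be the set of geometric $p$-rough paths $\mathbf x$ over $\mathbb R^d$, started at the identity and defined on an interval $[0,T]$ that may depend on the path. Rescaling time identifies $\mathcal C^p$ with the product of $(0,\infty)$ and the space of geometric $p$-rough paths on $[0,1]$. We give it this Polish topology.

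Let $\bar{\mathbf x}$ be the canonical extension of $\mathbf x$ by a time coordinate, indexed by the letter $0$. Write $S_t$ for the signature over $[0,t]$. Then
$$S_t(\bar{\mathbf x})[0]=t,\qquad S_T(\bar{\mathbf x})[v0]=\int_0^TS_t(\bar{\mathbf x})[v]\,dt.\tag{6}$$
By (6) and the shuffle identity, $\int_0^Tt^kQ(S_t(\mathbf x))\,dt$ is a polynomial in $S(\bar{\mathbf x})$ for every polynomial $Q$ and every integer $k\ge0$.

**Theorem 10.** *Let $p\ge1$, and let $\mathbf x$ be a random element of $\mathcal C^p$ such that $X=S(\bar{\mathbf x})$ is integrable and satisfies $(C_{m(p)})$. Then polynomials in $X$ are dense in $L^q(\sigma(\mathbf x))$ for $1\le q<\infty$. Moreover, every random element $\mathbf y$ of $\mathcal C^p$ with $\mathbb ES(\bar{\mathbf y})=\mathbb EX$ has the same law as $\mathbf x$.*

*Proof.* Let $\mathcal A$ be the algebra of polynomials in $X$. For $k\ge0$ and words $w$ in the letters $1,\dots,d$ with $1\le|w|\le m(p)$, put
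$$I_{k,w}=\int_0^Tt^kS_t(\mathbf x)[w]\,dt.$$

*Step 1: $T$ and the $I_{k,w}$ generate $\sigma(\mathbf x)$.* By Weierstrass' theorem, they determine the first $m(p)$ levels of $\mathbf x$. These are all the levels unless $p\ge2$ is an integer.

In that case, $\sum_{[s,t]\in\pi}\|\mathbf x^p(s,t)\|\to0$ as the mesh of the partition $\pi$ tends to zero. This is clear for smooth paths and passes to limits in $p$-variation. If two elements of $\mathcal C^p$ agree below level $p$, the difference of their level-$p$ increments is additive over partitions, and is therefore zero.

So $T$ and the $I_{k,w}$ separate the points of $\mathcal C^p$. A countable separating family of Borel functions on a Polish space generates its Borel $\sigma$-field, by the Lusin–Souslin theorem (Kechris, 1995, Section 15).

*Step 2: $e^{\mathrm i\xi I_{k,w}}\in\overline{\mathcal A}$.* By Theorem 7 with $m=1$, every bounded measurable function of $T$ lies in $\overline{\mathcal A}$. Fix $T_0\ge1$, and let $\nu$ be the random measure $\mathbf 1_{\{T\le T_0\}}T_0^{-1}dt$ on $[0,T]$. Its mass is at most one. Define
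$$g_{n,z}=\int(t/T_0)^k\,g^w_{n,z}(S_t(\mathbf x))\,\nu(dt)\in\overline{\mathcal A},\qquad\bar Z_n=\Big(\int Z_n(S_t(\mathbf x))^{2n}\,\nu(dt)\Big)^{1/(2n)}.$$
We check the hypotheses of Proposition 2 with $|w|$ in place of $m$, with $\bar Z_n$ in place of $Z_n$, and with $\ell=\mathbf 1_{\{T\le T_0\}}T_0^{-k-1}I_{k,w}$.

By Hölder's inequality, $\bar Z_n$ is nondecreasing and (H1) follows from Lemma 4(1). Factorial decay of $S_t(\mathbf x)$ is uniform in $t\in[0,T]$, so (H2) follows from Lemma 4(2).

For (H3), consider the measures
$$\lambda=\mathbb E\int_0^T\delta_{S_t(\mathbf x)}\,dt,\qquad\lambda'=\mathbb E\int\delta_{S_t(\mathbf x)}\,\nu(dt)\le\lambda.$$
The measure $\lambda$ is finite. Coordinates are square integrable under it, because $\int_0^TS_t(\mathbf x)[v]^2\,dt$ is a polynomial in $X$. Write $\tau=\tau(X)$. For $N\le s<3N$, (6) gives
$$s!\,\Big\|\int\mathbf t^s\,d\lambda\Big\|\le\tau_{s+1}^{s+1}\le\big(\tau_{3N}^{1+1/N}\big)^s.$$
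Take $N=A2^j$ with $A\ge2$. Hölder's inequality and Lemma 5 give
$$\|\bar Z_{2^j}\|_{L^N}\le\Big(\int Z_{2^j}^N\,d\lambda'\Big)^{1/N}\le(d+1)\,\tau_{3N}^{1+1/N}.$$
The indices $j$ with $\tau_{3N}>2^N$ contribute a finite amount to $\sum_j(2^j/\tau_{3N})^{|w|}$. For all other $j$, the last bound is at most $2(d+1)\tau_{3N}$. So (H3) follows from (2).

Proposition 2 shows that $\exp(\mathrm i\xi\mathbf 1_{\{T\le T_0\}}I_{k,w})\in\overline{\mathcal A}$ for all $\xi$. Letting $T_0\to\infty$ completes the step.

*Step 3: conclusion.* Density follows from Steps 1 and 2 and Lemma 3. By Lemma 6 and the Cramér–Wold theorem, $S(\bar{\mathbf y})$ has the law of $X$. Since $T$ and the $I_{k,w}$ are polynomials in the time-extended signature, Step 1 shows that $\mathbf y$ has the law of $\mathbf x$. ∎

## 5 Indeterminate Laws

The examples repeat a fixed path, whose signature starts at level $m$, a random number of times. The law of this number comes from the classical construction of compactly supported functions by infinite convolution (Hörmander, 1983, Section 1.3).

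**Lemma 11.** *Suppose that the nondecreasing sequence $\tau_n\ge1$ violates $(C_m)$. Then there are integer-valued random variables $K_+$ and $K_-$, with mutually singular laws and equal moments, and a constant $C$, such that*
$$\mathbb E\,(1+|K_\pm|/n)^{n/m}\le(C\tau_n/n)^n\qquad\text{for all }n\ge1.$$

*Proof.* Put $B_n=\inf_{j\ge n}\tau_j^m/j^{m-1}$. This sequence is nondecreasing, and $B_n/n\le(\tau_n/n)^m$. Monotonicity of $\tau$ gives
$$j^{m-1}\tau_j^{-m}\le2^{m+1}\sum_{j/2\le h\le j}h^{m-2}\tau_h^{-m}.$$
Hence $1/B_n\le2^{m+1}\sum_{h\ge n/2}h^{m-2}\tau_h^{-m}$, and so
$$b:=\sum_n\frac1{B_n}\le2^{m+2}\sum_hh^{m-1}\tau_h^{-m}<\infty.$$
Since $B$ is nondecreasing, this also gives $n\le bB_n$.

Let $V_{-1},V_0,V_1,\dots$ be independent and uniform on $[-1,1]$. Let $\phi$ be the density of
$$V_{-1}+V_0+\sum_{n\ge1}\frac{V_n}{bB_n}.$$
It is supported in $[-3,3]$. Its characteristic function $\hat\phi$ is a product of factors $\sin(ak)/(ak)$. So $\hat\phi$ is real and
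$$|k|^n|\hat\phi(k)|\le k^{-2}(bB_n)^n\qquad(k\ne0,\ n\ge1).\tag{7}$$

Put $\sigma(k)=(-1)^k\hat\phi(k)$ for $k\in\mathbb Z$. The Fourier series
$$\sum_k\sigma(k)e^{\mathrm ikt}=2\pi\sum_{l\in\mathbb Z}\phi(t+\pi+2\pi l)$$
vanishes for $|t|<\pi-3$. Differentiating at zero gives $\sum_kk^n\sigma(k)=0$ for all $n\ge0$. Since $\sigma(0)=1$, the positive and negative parts of $\sigma$ have a common mass that is at least one. Normalize them to obtain the laws of $K_+$ and $K_-$.

By (7), $\|K_\pm\|_{L^n}\le4bB_n$. Therefore
$$\mathbb E(1+|K_\pm|/n)^{n/m}\le(5bB_n/n)^{n/m}\le\big((5b)^{1/m}\tau_n/n\big)^n.\qquad∎$$

**Theorem 12.** *Let $d\ge2$ and $\varepsilon>0$, and suppose that the nondecreasing sequence $\tau_n\ge1$ violates $(C_m)$. Then there are $G_+$-valued random variables $X_+$ and $X_-$ such that*
$$\mathbb EX_+=\mathbb EX_-,\qquad n!\,\mathbb E\|X_\pm^n\|\le(\varepsilon\tau_n)^n\quad(n\ge1),$$
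*and the laws of $X_+^m$ and $X_-^m$ are mutually singular. They can be chosen to be either*

1. *signatures of random paths on a square lattice in $\mathbb R^2$, or*
2. *for any $p$ with $m(p)=m$, time-extended signatures of random elements of $\mathcal C^p$ with a common deterministic time horizon.*

*Proof.* Let $\gamma_1$ and $\beta$ be the unit segments in the directions $e_1$ and $e_2$. Let $\gamma_{j+1}$ be the concatenation of $\gamma_j$, $\beta$, the reversal of $\gamma_j$, and the reversal of $\beta$. By Chen's identity and induction,
$$S(\gamma_m)=\mathbf 1+L+(\text{levels above }m),\qquad L=[\cdots[[e_1,e_2],e_2],\dots,e_2].$$
Here $L$ has degree $m$, and its coordinate at the word $w=12\cdots2$ is $1$. For $m=1$ we read $L=e_1$. For $k\in\mathbb Z$ put
$$\mathbf s(k)=S(\gamma_m)^k\quad\text{in case 1},\qquad\mathbf s(k)=\exp(e_0+kL)\quad\text{in case 2}.$$
By the binomial and exponential series, each coordinate of $\mathbf s(k)$ is an ordinary polynomial in $k$, and $\mathbf s(k)[w]=k$. Take $K_\pm$ from Lemma 11. Then $\mathbf s(K_+)$ and $\mathbf s(K_-)$ have equal expectations, and their levels $m$ have mutually singular laws.

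The norm $|\mathbf t|_r=\sum_vr^{|v|}|\mathbf t[v]|$ is submultiplicative, and $|S(\gamma_m)^{\pm1}|_r\le1+C_1r^m$ for $0<r\le1$. Enlarging $C_1$ if necessary, in both cases we have
$$|\mathbf s(k)|_r\le\exp(1+C_1|k|r^m).$$
The choice $r=(1+|k|/n)^{-1/m}$ gives
$$\|\mathbf s(k)^n\|\le e^{1+C_1n}(1+|k|/n)^{n/m}.$$
By Lemma 11, $n!\,\mathbb E\|\mathbf s(K_\pm)^n\|\le(C_2\tau_n)^n$ for some $C_2$. Let $X_\pm$ be the dilation of $\mathbf s(K_\pm)$ by $\delta=\varepsilon/C_2$.

In case 1, $X_\pm$ is the signature of a path on $\delta\mathbb Z^2$.

In case 2, put $a=\delta^{m-1}K_\pm$ and consider the pure rough path $\mathbf x(t)=\exp(taL)$ on $[0,\delta]$. For $m=1$ it is a straight line. For $m\ge2$ it is a weakly geometric $m$-rough path, and hence a geometric $p$-rough path because $p>m$. Its levels $1,\dots,m-1$ vanish, so its mixed integrals with time vanish up to level $m$. Thus $\bar{\mathbf x}(t)$ agrees up to level $m$ with $\exp(t(e_0+aL))$.

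The latter path is multiplicative, and its level-$n$ increments are $O(|t-s|^{n/m})$. By uniqueness in Lyons' extension theorem it equals $S_t(\bar{\mathbf x})$. At $t=\delta$ it equals $X_\pm$. ∎

## 6 The Signature Kernel and Its MMD

Let $H$ be a separable Hilbert space, and let $\mathbf T(H)$ be the Hilbert space of square summable tensor series over $H$. Coordinates, polynomials and group-like elements are defined with respect to a fixed orthonormal basis of $H$. Let $\mathcal X$ be a metrizable space, and let $\Phi:\mathcal X\to\mathbf T(H)$ be a continuous injection with group-like values.

The main example is the space $\mathcal P^p(H)$ of geometric $p$-rough paths modulo tree-like equivalence, with the topology induced by $S$. One may take $\Phi=S$, or $\Phi=\Lambda\circ S$ for a tensor normalization $\Lambda$ in the sense of Chevyrev and Oberhauser (2022).

For $1=\rho_0\le\rho_1\le\rho_2\le\cdots$, define the weighted kernel (compare Cass et al., 2024)
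$$\mathrm k(x,y)=\sum_{n\ge0}\rho_n^{-2n}\langle\Phi(x)^n,\Phi(y)^n\rangle,\qquad\omega(x)=\mathrm k(x,x)^{1/2}\ge1.$$
Its natural domain is the space $\mathcal M_\omega$ of signed Radon measures $\mu$ with $\int\omega\,d|\mu|<\infty$. On this space the kernel mean exists as a Bochner integral, and the MMD is given by
$$d_{\mathrm k}(\mu,\nu)^2=\iint\mathrm k\,d(\mu-\nu)^{\otimes2}=\sum_{n\ge0}\rho_n^{-2n}\Big\|\int\Phi^n\,d(\mu-\nu)\Big\|^2.$$

The *strict topology* on $C_b(\mathcal X,\mathbb R)$ is generated by the seminorms $\sup|\psi f|$, where $\psi$ is bounded and vanishes at infinity. Its dual is the space of finite signed Radon measures (Giles, 1971, Theorem 4.6). We transport this topology to
$$\mathcal F_\omega=\{\omega f:f\in C_b(\mathcal X,\mathbb R)\},$$
whose dual is then $\mathcal M_\omega$. Both the real polynomials in $\Phi$ and the functions $\mathrm k(x,\cdot)$ belong to $\mathcal F_\omega$.

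**Theorem 13.** *Suppose that $\liminf_n\log\rho_n/\log\log n=0$. Then:*

1. *$\mathrm k$ is characteristic to $\mathcal M_\omega$, that is, $d_{\mathrm k}$ is a metric on $\mathcal M_\omega$;*
2. *$\Phi$ and $\mathrm k$ are universal to $\mathcal F_\omega$, that is, the real polynomials in $\Phi$ and the span of the functions $\mathrm k(x,\cdot)$ are each dense in $\mathcal F_\omega$;*
3. *if probability measures in $\mathcal M_\omega$ satisfy $d_{\mathrm k}(\mu_j,\mu)\to0$, then the law of any finite family of coordinates of $\Phi$ under $\mu_j$ converges weakly to its law under $\mu$.*

*For $\mathcal X=\mathcal P^p(H)$ with $\dim H\ge2$ and $\Phi=S$, each of statements 1 and 2 is equivalent to the condition on $\rho$. For $\mathcal X=\mathcal C^p$ with $d\ge2$ and $\Phi(\mathbf x)=S(\bar{\mathbf x})$, each of them is equivalent to $\sum_n1/(n\rho_n^{m(p)})=\infty$.*

*Proof.* Let $\mu\in\mathcal M_\omega$ be a probability measure. Restrict $\Phi$ to the words in finitely many basis vectors. Under $\mu$, this gives a $G_+$-valued random variable $X$ with $\|\mathbb EX^n\|\le\rho_n^n\int\omega\,d\mu$. By Corollary 8, $X$ satisfies every $(C_m)$. Convergence in $d_{\mathrm k}$ implies convergence of each level of the expectation, so statement 3 follows from Theorem 7.

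For statement 1, suppose that $0\ne\mu\in\mathcal M_\omega$ and $d_{\mathrm k}(\mu,0)=0$. Level zero shows that the positive and negative parts $\mu_\pm$ have equal mass, which we may take to be one. By statement 3, the coordinates of $\Phi$ have the same joint law under $\mu_+$ and $\mu_-$. They generate the Borel $\sigma$-field of the separable space $\mathbf T(H)$, so $\Phi_*\mu_+=\Phi_*\mu_-$. Since $\Phi$ is continuous and injective, $\mu_+$ and $\mu_-$ agree on compact sets. Being Radon, they are equal, which is a contradiction.

A measure $\mu\in\mathcal M_\omega$ annihilates either family in statement 2 if and only if $d_{\mathrm k}(\mu,0)=0$. By the Hahn–Banach theorem, statements 1 and 2 are therefore equivalent for every $\rho$. This is the duality used by Chevyrev and Oberhauser (2022, Section 2).

For $\mathcal X=\mathcal C^p$, sufficiency of the single series condition follows in the same way, with Theorem 10 giving $\mu_+=\mu_-$.

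Finally, suppose that $\sum_n1/(n\rho_n^m)<\infty$, either for some $m$ in the unparameterized case (see (5)) or for $m=m(p)$ in the parameterized case. Apply Theorem 12 with $\tau_n=n\rho_n$ and $\varepsilon=1/(2e)$. We obtain two distinct discrete laws on $\mathcal X$ with the same expected signature, and under each of them $\mathbb E\|\Phi^n\|\le2^{-n}\rho_n^n$. Both belong to $\mathcal M_\omega$, so statement 1 fails. ∎

**Remark 14.** If $\Phi=\Lambda\circ S$ and $\rho\equiv1$, then $\omega$ is bounded. So $\mathcal F_\omega=C_b(\mathcal X,\mathbb R)$, and $\mathcal M_\omega$ contains every finite signed Radon measure. For separable $H$, statements 1 and 2 then reduce to the universality, characteristicness and metric property in Chevyrev and Oberhauser (2022, Section 6.2). For unbounded $\Phi$ and bounded $\rho$, these two statements can also be deduced from the positive-radius theorem of Zhao (2026). Neither result gives the range of unbounded $\rho$ for the unnormalized kernel, or the converse.

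## 7 Summary

Carleman's condition splits on path space into a hierarchy $(C_m)$, with one condition for each level of the signature. A parameterized $p$-rough path needs the condition of order $m(p)$. An unparameterized path needs all of them, even if it is piecewise linear. Each is optimal as a growth condition, although, as on the real line, an individual law may be determinate without satisfying it.

For kernel methods, normalization is not needed to distinguish laws whose signature kernel means exist. It remains useful for heavy-tailed laws whose means do not exist, and for obtaining bounded influence functions.
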